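\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{On maximal sensitivity of mixing times of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded perturbation of the edge weights of a bounded degree graph $G=(V,E)$ changes the total variation mixing time by a factor of at most $O(\log|V|)$. We show that Cayley graphs come close to this worst case. The lamplighter graph over the $n$-cycle mixes in $\Theta(n^2)$ steps. For every $\delta>0$ we find a bounded perturbation of it which needs at least $n^{3-\delta}$ steps, an increase by a factor of order $(\log|V|)^{1-\delta}$.

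We also construct $12$-regular Cayley graphs for which multiplying each edge weight by $1+o(1)$ increases the mixing time by a factor of $\log|V|/(\log\log|V|)^{C}$. Thus the question of Ding and Peres, whether bounded degree transitive graphs are robust, has a negative answer with the optimal power of $\log |V|$.

Finally, we show that the diffusive lower bound for random walk on infinite Cayley graphs does not survive bounded perturbations. On the lamplighter group the escape exponent can be brought arbitrarily close to $1/3$, and this value is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected graph with edge weights $c=(c_e)_{e\in E}$, and let $c_v$ be the total weight of the edges at $v$. The \emph{lazy random walk} $(X_t)$ holds with probability $1/2$ and crosses an edge $e$ at its current position $v$ with probability $c_e/(2c_v)$. When $G$ is finite, the stationary distribution $\pi(v)$ is proportional to $c_v$. The total variation \emph{mixing time} is
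\[
\mix(G,c):=\min\Big\{t:\ \max_{v\in V}\|\Pr_v[X_t\in\cdot\,]-\pi\|_{\mathrm{TV}}\le 1/4\Big\},
\]
and the \emph{relaxation time} $\rel(G,c)$ is the inverse of the spectral gap. We drop $c$ from the notation when all weights equal $1$. See \cite{LPW} for background.

We call $c$ a \emph{$K$-perturbation} if $1\le c_e\le K$ for all $e$. Along a sequence of graphs we speak of a \emph{bounded perturbation} if $K$ is fixed, and of an \emph{$o(1)$-perturbation} if $K\to1$. The sequence is \emph{robust} if no bounded perturbation changes the order of its mixing times.

Relaxation times are robust, by comparison of Dirichlet forms, and $\mix$ lies between $(\rel-1)\log 2$ and $\lceil\rel\log(4/\min_v\pi(v))\rceil$ \cite[Chapters 12 and 13]{LPW}. So a $K$-perturbation of a graph of maximal degree $d$ satisfies
\begin{equation}\label{eq:trivial}
\mix(G,c)\le C_{d,K}\,\mix(G)\log|V|.
\end{equation}

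Ding and Peres \cite{DP} found bounded degree graphs which are not robust. Hermon and Peres \cite[Theorem 3]{HP} then showed that \eqref{eq:trivial} is attained up to a constant, and that $o(1)$-perturbations can produce any diverging factor which is $o(\log|V|)$. These graphs are very far from being transitive, and both papers ask whether vertex-transitive graphs of bounded degree are robust (\cite[Question 1.4]{DP}, \cite[\S1.4]{HP}; see also \cite[Question 1.7]{H}). Hermon and Kozma \cite{HK} showed that Cayley graphs of \emph{unbounded} degree need not be robust. In their example the mixing time grows by a factor of at least a constant times $\log\log\log|V|$.

In this work we determine, up to lower order factors, how sensitive a transitive graph of bounded degree can be.
\begin{itemize}
\item[(1)] On Cayley graphs the factor $\log|V|$ in \eqref{eq:trivial} cannot be replaced by any smaller power of $\log|V|$. This is already witnessed by the lamplighter graph over a cycle (Theorem \ref{thm:lamp}).
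\medskip
\item[(2)] For suitable Cayley graphs of degree $12$, an $o(1)$-perturbation attains \eqref{eq:trivial} up to a power of $\log\log|V|$ (Theorem \ref{thm:small}).
\medskip
\item[(3)] Simple random walk on a graph which is roughly isometric to an infinite Cayley graph can be subdiffusive (Theorem \ref{thm:speed} and Remark \ref{rem:stretch}).
\end{itemize}

\subsection{What the results say about geometric bounds}

Call $\Psi$ a \emph{geometric bound} if $\mix\le\Psi$ on all finite networks, and if on bounded degree graphs a bounded perturbation changes $\Psi$ by at most a constant factor. Examples come from the log-Sobolev constant \cite{DSC}, evolving sets \cite{MP} and the spectral profile \cite{GMT}. The crudest one is $\rel\log(1/\min\pi)$, up to a constant.

One could hope that transitivity allows for a geometric bound which is sharp, or at least sharp up to an iterated logarithm. Theorem \ref{thm:lamp} shows that every geometric bound is at least $n^{3-o(1)}$ on the lamplighter graph over the $n$-cycle. The true mixing time has order $n^2$, and the crudest bound already gives $n^3$. So on this graph no geometric method improves on the crudest one by a power of $n$.

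The graphs in \cite{DP,HP,H,HK} were designed in order to be sensitive. In Theorem \ref{thm:lamp} the graph is a textbook example, and only the weights are designed.

\subsection{Perturbations of finite Cayley graphs}

The \emph{lamplighter graph} $\cL_n$ has as vertices the pairs $(\eta,x)$, where $\eta\in\{0,1\}^{\Z_n}$ is a configuration of lamps and $x\in\Z_n$ is the \emph{position} of the lamplighter. A \emph{move edge} changes $x$ by $\pm1$, and a \emph{switch edge} changes $\eta(x)$. This is a $3$-regular Cayley graph of $\Z_2\wr\Z_n$, with $n2^n$ vertices. The graph $\cL_\infty$ is defined in the same way over $\Z$, using configurations with finitely many lit lamps.

\begin{maintheorem}\label{thm:lamp}
\begin{itemize}
\item[(a)] Both $\rel(\cL_n)$ and $\mix(\cL_n)$ are $\Theta(n^2)$.
\item[(b)] For every $\delta>0$ there exists $K$ such that for all sufficiently large $n$, some $K$-perturbation $c$ of $\cL_n$ satisfies
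\[
\mix(\cL_n,c)\ge n^{3-\delta}.
\]
\end{itemize}
\end{maintheorem}

Part (a) is classical \cite{HJ,PR}. We include a proof for our choice of generators, since estimates cannot be transferred between generating sets by comparison. In part (b) the weights take only the values $1$ and $K$, and one can take $K=2^b$ and $\delta=5/b$ for any integer $b\ge12$.

\begin{remark}
By \eqref{eq:trivial} the exponent $3$ is optimal. It is also the exponent of the \emph{uniform} mixing time of the lamplighter walk on the cycle \cite{PR}. That time is governed by the very unlikely event that the lamplighter stays in half of the cycle for about $n^3$ steps. Our perturbation makes it typical to stay there for $n^{3-\delta}$ steps.
\end{remark}

In Theorem \ref{thm:lamp} the constant $K$ grows as $\delta$ decreases. On slightly more elaborate groups we can make both the perturbation and the loss in the exponent tend to zero.

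\begin{maintheorem}\label{thm:small}
There exist an absolute constant $C$, a sequence $G_n=(V_n,E_n)$ of $12$-regular Cayley graphs of metabelian groups with $|V_n|\to\infty$, and a sequence of $o(1)$-perturbations $c^{(n)}$, such that
\[
\frac{\mix(G_n,c^{(n)})}{\mix(G_n)}\ \ge\ \frac{\log|V_n|}{(\log\log|V_n|)^{C}}.
\]
\end{maintheorem}

\subsection{The rate of escape}

On every infinite amenable transitive graph, simple random walk is at least diffusive: $\E[\dist(X_0,X_t)]\ge c\sqrt t$ for large $t$. This is a theorem of Lee and Peres \cite[Theorem 1.1]{LP}, building on observations of Erschler and Vir\'ag for groups. The proof uses equivariant harmonic maps, and so it relies on exact symmetry. For groups of exponential growth, isoperimetry gives only the weaker bound $t^{1/3}$, which however is robust. We show that $1/3$ is the correct exponent for the class of bounded perturbations. Let $o$ be the vertex with all lamps off and position $0$.

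\begin{maintheorem}\label{thm:speed}
For every $\delta>0$ there exists a bounded perturbation of $\cL_\infty$ such that the lazy random walk started at $o$ almost surely satisfies
\[
\dist(o,X_t)\le t^{1/3+\delta}\qquad\text{for all sufficiently large }t.
\]
Conversely, for every bounded perturbation of $\cL_\infty$ there is $c>0$ such that almost surely $\dist(o,X_t)\ge ct^{1/3}$ for all sufficiently large $t$.
\end{maintheorem}

The second assertion follows from standard results, and we derive it in the appendix.

\begin{remark}\label{rem:stretch}
Theorem \ref{thm:lamp}(b) and the first part of Theorem \ref{thm:speed} have unweighted versions. Keep the edges of weight $K$, and replace each edge of weight $1$ by a path of length $K$. The new graph has maximal degree $3$ and is roughly isometric to the lamplighter graph. The successive distinct original vertices visited by the walk on it form the non-lazy weighted walk, and each transition takes at least one step. So the confinement estimate behind both results, Proposition \ref{prop:confine}, carries over with time divided by a constant.
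\end{remark}

\subsection{Open problems}

We do not reach the exact order in \eqref{eq:trivial}. Our method spends about $\log\log|V|$ bits of entropy, or more, each time it traps the walk, so some loss is inherent in it.

\begin{prob}
Is there a sequence of bounded degree transitive graphs which attains \eqref{eq:trivial} up to a constant factor?
\end{prob}

Our weights are not invariant under the group, and in Theorem \ref{thm:speed} they cannot be, by \cite{LP}.

\begin{prob}
What is the largest power of $\log|V|$ that can be produced on bounded degree Cayley graphs by invariant perturbations?
\end{prob}

\begin{prob}
The uniform mixing time of $\Z_2\wr\Z_n^d$ has order $n^{d+2}$ \cite{PR}. For $d\ge 2$, can a bounded perturbation raise the total variation mixing time to $n^{d+2-\delta}$?
\end{prob}

\subsection{Notation}

We write $a\wedge b:=\min(a,b)$. The letters $c,C$ also stand for positive absolute constants which may change from line to line, and $c_b$ stands for a positive constant depending only on $b$. The natural filtration of the walk is $(\cF_t)$. The position of the lamplighter at time $t$ is $x_t$, and $T_z:=\inf\{t:x_t=z\}$. For $u\in\Z_m$ we write $|u|$ for the cyclic distance from $u$ to $0$.

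\section{Related Constructions}\label{s:related}

The examples of \cite{DP,HP,H,HK} all go back to the observation of T.~Lyons \cite{Ly} and Benjamini \cite{Be} that harmonic measure on a tree is unstable. In \cite[Theorem 3]{HP}, traps are attached to a binary tree along atypical branches. The simple random walk meets a bounded number of them, while the perturbed walk meets $\Theta(\log|V|)$ of them. Each costs about one relaxation time. Hermon and Kozma \cite{HK} obtain Cayley graphs by running the interchange process on a tree-like gadget attached to a complete graph. Lyons, Pemantle and Peres \cite{LPP} changed the rate of escape on the lamplighter group using weights which decay exponentially with the distance from $o$, and so are not bounded below.

We keep the accounting of \cite{HP}: the walk is made to fall into almost $\log|V|$ traps, each of which costs about one relaxation time. But nothing can be attached to a Cayley graph, so the traps have to be produced by the weights.

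Suppose that the lamplighter stands at the right end of its range, which has length $n$. If it gets to the middle of the range, it needs about $n^2$ steps to come back. For the unperturbed walk this happens with probability of order $1/n$. We want to raise this probability to $n^{-\delta}$.

Divide the range into segments of geometrically increasing lengths. Suppose that each segment has weight $K$ until it has been crossed, and weight $1$ afterwards. Then, at each scale, the walk has a constant probability to go on to the next scale, which is $K$ times larger. This is a variant of once-reinforced random walk \cite{Da}, with negative reinforcement. It is not reversible, because the weights must know which segments were crossed \emph{during the current excursion}.

The lamps can supply this knowledge. A few lamps at the far end of a segment are scrambled when the walk gets there. So it suffices to know their states at the beginning of the excursion, which amounts to $O(\log n)$ bits for all segments together. We make the lamplighter \emph{copy these bits onto unvisited lamps} just before it turns back. A segment then has weight $K$ exactly when its lamps agree with their copy. That a reversible device can copy onto blank memory is familiar from reversible computation \cite{Ben}.

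For Theorem \ref{thm:small} we keep the idea of copying, but we replace the segments by a mechanism that works with weights close to $1$. The group gets an extra coordinate $y$ which performs a random walk on a high dimensional torus. The lamplighter records the current value $\alpha$ of $y$, and the weights then shear its position by $\eps\|y-\alpha\|_1$. In high dimension this quantity outgrows the diffusive fluctuations of the position, and it pushes the lamplighter away from the unvisited lamps.

\section{Proof of Theorems \ref{thm:lamp} and \ref{thm:speed}}

\subsection{Preliminaries}

The following lemma turns many small chances of a delay into a long delay. It will also be used in \S\ref{s:small}.

\begin{lemma}\label{lem:delay}
Let $(x_t)$ be an adapted integer valued process with $x_0=0$ and $|x_{t+1}-x_t|\le1$. Let $0<z_0<\dots<z_N\le R$ be integers. Suppose that for every $0\le k<N$, on the event $\{T_{z_k}<T_{-R}\}$,
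\[
\Pr\big[T_{z_{k+1}}\wedge T_{-R}\ge T_{z_k}+\tau\ \big|\ \cF_{T_{z_k}}\big]\ge p .
\]
Then $\Pr[T_R<T_{-R},\ T_R\le Np\tau/2]\le e^{-Np/8}$.
\end{lemma}

\begin{proof}
Put $S_k:=T_{z_k}\wedge T_{-R}$. Let $I_k=0$ if $T_{z_k}<T_{-R}$ and $S_{k+1}<S_k+\tau$, and let $I_k=1$ otherwise. Then $I_k$ is $\cF_{S_{k+1}}$-measurable and $\Pr[I_k=1\mid\cF_{S_k}]\ge p$. Hence $\sum_{k<N}I_k$ stochastically dominates a $\mathrm{Bin}(N,p)$ variable. On $\{T_R<T_{-R}\}$ we have $T_R\ge\tau\sum_{k<N}I_k$. The claim follows from Chernoff's bound.
\end{proof}

\subsection{The construction}\label{s:constr}

We define the weights on $\cL_\infty$. Fix an integer $b\ge12$ and let $K:=2^b$. Set
\[
s_0:=0,\qquad r_j:=s_{j-1}+K^{j+1},\qquad s_j:=r_j+b-1\qquad(j\ge1).
\]
For $a\ge K^4$ let $J(a)\ge2$ be the largest integer $J$ with $K^{J+2}\le a$. With $J=J(a)$ we have
\begin{equation}\label{eq:J}
bJ+1\le\log_2a,\qquad K^{J+1}>a/K^2,\qquad s_J\le3K^{J+1}<a/2 .
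\end{equation}

\begin{itemize}
\item[Step 1:] \emph{Zones.} Let $a_1:=K^4$, and inductively $m_i:=a_i+bJ(a_i)+1$ and $a_{i+1}:=m_i+1$. The $i$th \emph{zone} is the interval $[a_i,m_i]$. The \emph{depth} of a site $x$ with respect to this zone is $a_i-x$. For $1\le j\le J(a_i)$ we attach three intervals to the zone:
\begin{itemize}
\item the $j$th \emph{segment}, consisting of the sites of depth in $[s_{j-1},r_j]$;
\item the $j$th \emph{block}, consisting of the $b$ sites of depth in $[r_j,s_j]$;
\item the $j$th \emph{record}, consisting of the $b$ sites $a_i+(j-1)b+1,\dots,a_i+jb$.
\end{itemize}
The $j$th block \emph{matches} in a configuration $\eta$ if $\eta$ spells the same word on it as on the $j$th record.
\medskip

\item[Step 2:] \emph{Copying paths.} Let $\eta$ have no lit lamp to the right of $a_i$. Let $\hat\eta$ be the configuration which agrees with $\eta$ on $(-\infty,a_i]$, in which all blocks of zone $i$ match, and whose rightmost lit lamp is at $m_i$. The \emph{copying path} $\gamma_i(\eta)$ starts at $(\eta,a_i)$. For $x=a_i+1,\dots,m_i$ in turn, it moves to $x$ and then switches the lamp there if $\hat\eta(x)=1$. It then moves back from $m_i$ to $a_i$ without switching, and ends at $(\hat\eta,a_i)$.
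\medskip

\item[Step 3:] \emph{Ratchet edges.} A move edge $\{(\eta,x),(\eta,x+1)\}$ is a \emph{ratchet edge} if, for some $i$ and $j$, the rightmost lit lamp of $\eta$ is at $m_i$, both $x$ and $x+1$ lie in the $j$th segment of zone $i$, and the $j$th block of zone $i$ matches in $\eta$.
\medskip

\item[Step 4:] \emph{Weights.} Give weight $K$ to the edges of the copying paths, to the ratchet edges, and to the images of all these edges under the reflection $(\eta,x)\mapsto(\eta(-\,\cdot),-x)$. Give weight $1$ to every other edge.
\end{itemize}

By \eqref{eq:J}, the edges from Steps 2 and 3 involve only positive positions, so they share no vertex with their reflections. The next fact shows that the two kinds of edges do not interfere with each other either.

\begin{fact}\label{fact:disjoint}
The copying paths are simple and pairwise vertex-disjoint. Suppose that the rightmost lit lamp of $\eta$ is at $m_i$, that $x\le a_i$, and that $(\eta,x)$ lies on a copying path. Then $x=a_i$, and $(\eta,x)$ is the last vertex of that path.
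\end{fact}

\begin{proof}
Paths of different zones use disjoint sets of positions. Different paths of zone $i$ have different configurations on $(-\infty,a_i]$, which they do not change. A path is simple because the lamp at $m_i$ is off on its way out and lit on its way back.

On a path of zone $i'$, the position is at least $a_{i'}$ and no lamp to the right of $m_{i'}$ is lit. If $(\eta,x)$ lies on such a path, then $a_{i'}\le x\le a_i$ and $m_i\le m_{i'}$. Hence $i'=i$ and $x=a_i$. The lamp at $m_i$ is lit, so this is the last vertex.
\end{proof}

\subsection{Analysis of the construction}

Throughout this subsection the walk runs on the network of \S\ref{s:constr}. Our goal is the following estimate.

\begin{proposition}\label{prop:confine}
For all sufficiently large $R$ (depending on $b$),
\[
\Pr_o\big[T_R\wedge T_{-R}\le R^{3-4/b}\big]\le e^{-\sqrt R}.
\]
\end{proposition}

We first show that the copy is made with a reasonable probability.

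\begin{lemma}\label{lem:copy}
Started at the first vertex of $\gamma_i(\eta)$, the walk reaches its last vertex using only edges of $\gamma_i(\eta)$ with probability at least $c_b\,a_i^{-1/b}$.
\end{lemma}

\begin{proof}
Number the vertices of the path $0,\dots,L$. By \eqref{eq:J}, $L\le3(m_i-a_i)\le3\log_2a_i$. By Fact \ref{fact:disjoint}, each interior vertex is incident to two path edges of weight $K$ and to one other edge, of weight $1$.

Let $\phi(k)$ be the probability of going from $k$ to $L$ using only path edges and without visiting $0$. Then $\phi(0)=0$, $\phi(L)=1$, and
\[
(2K+1)\phi(k)=K\phi(k-1)+K\phi(k+1)\qquad(0<k<L).
\]
Hence $\phi(k)=\sinh(k\theta)/\sinh(L\theta)$, where $\cosh\theta=1+1/(2K)$. In particular $\theta\le K^{-1/2}$. The walk steps from $0$ to $1$ with probability at least $1/6$, and
\[
\phi(1)\ge2\sinh(\theta)\,e^{-L\theta}\ge c_b\,a_i^{-5/\sqrt K}.
\]
Finally, $5/\sqrt K\le1/b$ because $b\ge12$.
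\end{proof}

The next lemma is the heart of the argument. The walk advances from one scale to the next, which is $K$ times larger, with a probability that does not depend on $K$.

\begin{lemma}\label{lem:ratchet}
Let $1\le j<J(a_i)$. Start the walk at depth $r_j$ with respect to zone $i$. Assume that the rightmost lit lamp is at $m_i$ and that the $(j+1)$th block matches. Then the walk reaches depth $r_{j+1}$ before depth $s_{j-1}$ with probability at least $1/4$.
\end{lemma}

\begin{proof}
Until one of these two depths is reached, the records, the $(j+1)$th block and the rightmost lit lamp do not change. By Fact \ref{fact:disjoint}, the only edges of weight $K$ that the walk meets are ratchet edges of zone $i$.

Let $h$ be the depth and let $\beta\in\{0,1\}^b$ be the word on the $j$th block. Switching a lamp outside this block affects neither $(h,\beta)$ nor any relevant weight. So, observed at the times when it changes, $(h,\beta)$ is the random walk on a network with three parts:
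\begin{itemize}
\item the set $U:=[r_j,s_j]\times\{0,1\}^b$, with its move and switch edges, all of weight $1$;
\item for each $\beta$, a path of length $K^{j+1}$ from $(r_j,\beta)$ to depth $s_{j-1}$, whose edges have weight $K$ if $\beta$ is the recorded word and weight $1$ otherwise;
\item for each $\beta$, a path of length $K^{j+2}$ from $(s_j,\beta)$ to depth $r_{j+1}$, whose edges have weight $K$.
\end{itemize}

Let $u$ be the voltage which is $0$ at depth $s_{j-1}$ and $1$ at depth $r_{j+1}$. The probability in question is a value of $u$ on $U$. Let $I$ be the total current and $u^*:=\max_Uu$. We compute $I$ through each of the two families of paths. Since $2^b=K$, this gives
\[
\frac{2^bK}{K^{j+2}}(1-u^*)\ \le\ I\ \le\ \frac{2^b-1+K}{K^{j+1}}\,u^*,
\quad\text{so}\quad
\frac{1-u^*}{K^j}\le I\le\frac{2u^*}{K^j}.
\]
Hence $u^*\ge1/3$ and $I\le2/K$.

No edge carries a current larger than $I$. Any two vertices of $U$ are joined inside $U$ by at most $4b$ edges of weight $1$. Therefore $\min_Uu\ge1/3-8b/K\ge1/4$.
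\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:confine}]
Fix $i$, and write $a:=a_i$ and $J:=J(a)$. At time $T_a$ no lamp to the right of $a$ is lit, so the walk is at the first vertex of a copying path. Consider the following chain of events.
\begin{itemize}
\item[(1)] The walk follows this path to its last vertex. By Lemma \ref{lem:copy}, this has probability at least $c_ba^{-1/b}$. All blocks now match, and the rightmost lit lamp is at $m_i$.
\item[(2)] Its next $K^2$ steps are moves to the left, which bring it to depth $r_1$. This has probability at least $(6K)^{-K^2}$.
\item[(3)] For $j=1,\dots,J-2$ in turn, it goes from depth $r_j$ to depth $r_{j+1}$ without visiting depth $s_{j-1}$. It then goes from depth $r_{J-1}$ to the midpoint of the $J$th segment without visiting depth $s_{J-2}$. On the first arrival at depth $r_j$, the deeper blocks are untouched and so still match. By Lemma \ref{lem:ratchet}, all of this has probability at least $4^{-J}\ge a^{-2/b}$.
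\item[(4)] It stays inside the $J$th segment for the next $\lfloor K^{2J+2}/8\rfloor$ steps. In the interior of this segment the two move edges at a vertex have equal weights, so the position is a martingale with increments at most $1$. The endpoints are at distance $K^{J+1}/2$ from the midpoint. By Kolmogorov's inequality the probability is at least $1/2$.
\end{itemize}
If all four events occur, then the position stays in $(0,m_i]$ for at least $c_ba^2$ steps after time $T_a$, by \eqref{eq:J}. Given $\cF_{T_a}$, this happens with probability at least $c_ba^{-3/b}$.

Now apply Lemma \ref{lem:delay} to the points $a_i$ which lie in $[R/2,R]$. They are spaced at most $1+\log_2R$ apart. So we may take
\[
N\ge cR/\log R,\qquad p=c_bR^{-3/b},\qquad \tau=c_bR^2 .
\]
For large $R$ we have $Np\tau/2\ge R^{3-4/b}$ and $2e^{-Np/8}\le e^{-\sqrt R}$. The network is symmetric under the reflection, so the same bound holds for an exit through $-R$.
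\end{proof}

\subsection{Proof of Theorem \ref{thm:lamp}}

Part (a) is proved in \S\ref{s:app1}. For part (b), let $R:=\lfloor n/4\rfloor$ and identify $\Z_n$ with the integers in $(-n/2,n/2]$. Consider an edge of $\cL_n$ both of whose endpoints have position in $[-R,R]$. Turning off all lamps outside $[-R,R]$ makes it an edge of $\cL_\infty$, and we give it the weight of that edge. All other edges get weight $1$.

Started at $o$, the walks on the two networks have the same law until time $T_R\wedge T_{-R}$. Up to that time the walk is in the set $A$ of vertices with no lit lamp outside $[-R,R]$. We have $\pi(A)\le K2^{-(n-2R-1)}=o(1)$. By Proposition \ref{prop:confine}, the total variation distance at time $\lfloor R^{3-4/b}\rfloor$ is therefore $1-o(1)$. This time exceeds $n^{3-5/b}$ for large $n$. \qed

\subsection{Proof of Theorem \ref{thm:speed}}

By Proposition \ref{prop:confine} and the Borel--Cantelli lemma, almost surely $T_R\wedge T_{-R}>R^{3-4/b}$ for all large $R$. If the position and all lit lamps lie in $[-R,R]$, then the distance from $o$ is at most $7R+1$. Hence almost surely $\dist(o,X_t)\le Ct^{1/(3-4/b)}$ for all large $t$, and it remains to take $b$ large. The converse is proved in \S\ref{s:app3}. \qed

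\section{Proof of Theorem \ref{thm:small}}\label{s:small}

Let $n$ be a large odd integer. Set $\ell:=\lceil\log_2n\rceil$ and $\eps:=1/\ell$, and let $D$ be the smallest odd integer which is at least $\ell^8$. We also set
\begin{equation}\label{eq:par}
J:=8\ell D,\qquad w:=J^{12},\qquad\rho:=w^3,\qquad q:=2\rho+1 .
\end{equation}
(This $J$ is unrelated to the one in \S\ref{s:constr}.) All that matters about the sizes of these parameters in the end is that each is at most a fixed power of $\ell$. We have not tried to optimize the powers.

\subsection{Preliminaries}

The point to be recorded keeps moving while it is being recorded. We therefore need a code which tolerates small movements. For $y\in\Z_n^D$, let $B(y)$ be the ball of radius $\rho$ around $y$ in the $\ell_\infty$ distance.

\begin{lemma}\label{lem:code}
There are functions $g_1,\dots,g_J:\Z_n^D\to\{\pm1\}$ with the following property. If $\|y-y'\|_\infty>8\rho$, then some $g_j$ is constant on $B(y)$, constant on $B(y')$, and takes opposite values on these two balls.
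\end{lemma}

\begin{proof}
For $i\in\{1,\dots,D\}$, $0\le k<\ell$ and $0\le m<8$, define the \emph{phase} of $y$ to be $2^ky_i/n+m/8$ modulo $1$. Let the corresponding function be $1$ if the phase lies in $[0,1/2)$, and $-1$ otherwise. These are $J$ functions in all.

Exchanging $y$ and $y'$ if needed, we have $y_i'=y_i+d$ for some $i$, with $8\rho<d\le n/2$. Choose $k$ so that $\theta:=2^kd/n\in[1/4,1/2]$. Choose $m$ so that the phase of $y$ plus $\theta/2$ is within $1/16$ of an integer. Then the phase of $y'$ lies in $[1/16,5/16]$ and that of $y$ lies in $[-5/16,-1/16]$. Moving by at most $\rho$ changes a phase by at most $\theta\rho/d<1/16$.
\end{proof}

Next we describe the mechanism which pushes the lamplighter away. Consider the following Markov chain $(h_t,y_t,\iota_t)$ on $\Z\times\Z^D\times\Z_D$, where the coordinates of $y$ are indexed by $\Z_D$. With probability $2/3$ nothing happens. Otherwise one of the four changes $\iota\mapsto\iota\pm1$, $y_\iota\mapsto y_\iota\pm1$ is chosen uniformly. If this changes $\|y\|_1$ by $\Delta\in\{0,\pm1\}$, then $h$ changes by $\pm1$ with probability $(1\pm\eps\Delta)/2$. Put
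\[
t_0:=(D\rho)^2,\qquad \tau:=\lfloor n^2/(D^2\ell^4)\rfloor .
\]

\begin{lemma}\label{lem:push}
Suppose that $h_0=1$ and $\|y_0\|_\infty\le10\rho$. For large $n$, with probability at least $1/(2t_0)$,
\[
0<h_t<n/8\quad\text{and}\quad\|y_t\|_\infty<n/4\qquad\text{for all }t\le\tau .
\]
\end{lemma}

\begin{proof}
By the definition of the chain,
\begin{equation}\label{eq:shear}
h_t=1+\eps\big(\|y_t\|_1-\|y_0\|_1\big)+M_t ,
\end{equation}
where $M$ is a martingale with $M_0=0$ and increments at most $2$. Since $y$ is a martingale and the norm is convex, $h$ is a submartingale. Let $\kappa$ be the first time that $h$ vanishes. Then $1\le\E h_{t_0\wedge\kappa}\le(1+t_0)\Pr[\kappa>t_0]$, so
\begin{equation}\label{eq:survive}
\Pr[\kappa>t_0]\ge1/(1+t_0).
\end{equation}

We claim that with probability at least $1-1/n$,
\begin{align}
&|M_t|\le\ell\sqrt t\quad\text{and}\quad\|y_t-y_0\|_\infty\le\ell\sqrt t&&\text{for all }t\le\tau,\label{eq:up}\\
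&\|y_t-y_0\|_1\ge c\,\ell^3\sqrt t&&\text{for all }D^2\le t\le\tau.\label{eq:low}
\end{align}
It suffices to show that for each fixed $t$ these fail with probability at most $CDe^{-c\ell^2}$, since $n^2De^{-c\ell^2}=o(1/n)$. For \eqref{eq:up} this is Azuma's inequality.

For \eqref{eq:low}, let $N_i$ be the number of changes of the $i$th coordinate of $y$ up to time $t$. The process $\iota$ is a lazy walk on $\Z_D$. From any starting point, the expected time it spends at $i$ during $t\ge D^2$ steps is at most $C(\sqrt t+t/D)\le Ct/D$. Iterating Markov's inequality with the strong Markov property gives $\Pr[N_i>\ell^2t/D]\le Ce^{-c\ell^2}$. Also $\sum_iN_i\sim\mathrm{Bin}(t,1/6)$ is at least $t/12$, except with probability $e^{-ct}$. Outside these exceptional events,
\[
\sum_i\sqrt{N_i}\ \ge\ \frac{\sum_iN_i}{\max_i\sqrt{N_i}}\ \ge\ \frac{\sqrt{Dt}}{12\,\ell}\ \ge\ \frac{\ell^3\sqrt t}{12}.
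\]
Given the $N_i$, the coordinates of $y_t-y_0$ are independent sums of $N_i$ uniform signs. So the conditional mean of $\|y_t-y_0\|_1$ is at least $c\sum_i\sqrt{N_i}$. This norm is a function of at most $t$ independent signs, each of which affects it by at most $2$. It therefore deviates from its conditional mean by more than $\ell\sqrt t$ with probability at most $2e^{-c\ell^2}$. This proves the claim.

Now assume that $\kappa>t_0$ and that \eqref{eq:up} and \eqref{eq:low} hold. For $t_0\le t\le\tau$ we have $\|y_0\|_1\le10D\rho\le10\sqrt t$. Also $\|y_t\|_1-\|y_0\|_1\ge\|y_t-y_0\|_1-2\|y_0\|_1$. So \eqref{eq:shear} gives
\[
h_t\ge(c\ell^2-20-\ell)\sqrt t>0 .
\]
For all $t\le\tau$ we have $h_t\le1+(D+1)\ell\sqrt\tau<n/8$ and $\|y_t\|_\infty\le10\rho+\ell\sqrt\tau<n/4$. By \eqref{eq:survive}, the probability of our assumptions is at least $1/(1+t_0)-1/n\ge1/(2t_0)$.
\end{proof}

\subsection{The construction}

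Consider the metabelian group
\[
(\Z_q^2\wr\Z_n)\times(\Z_n\wr\Z_D).
\]
We write its elements as $(\eta,x,y,\iota)$. Here $x\in\Z_n$ is the position and $\eta(v)=(\xi_v,\zeta_v)\in\Z_q^2$ is the lamp at the site $v\in\Z_n$. The second factor consists of a point $y\in\Z_n^D$ and a pointer $\iota\in\Z_D$ to one of its coordinates. A lamp is \emph{blank} if it equals $(0,0)$. We identify $\Z_q$ with $\{-\rho,\dots,\rho\}$, and positions with the integers in $(-n/2,n/2)$.

The Cayley graph $G_n$ has two kinds of edges at each vertex:
\begin{itemize}
\item eight \emph{move edges}, each of which changes $x$ by $\pm1$ and at the same time performs one of the four changes $\iota\mapsto\iota\pm1$, $y_\iota\mapsto y_\iota\pm1$;
\item four \emph{lamp edges}, which add $(\pm1,\pm1)$ to $\eta(x)$.
\end{itemize}
We have $\log|V_n|=\Theta(n\log\ell)$, and so $\log\log|V_n|=\Theta(\ell)$. In \S\ref{s:app2} we check that $G_n$ is connected and that
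\begin{equation}\label{eq:unpert}
\mix(G_n)\le n^2q^2\ell^5 .
\end{equation}

We now define the weights. Let $R:=\lfloor n/4\rfloor$ and $N:=\lfloor n/(20w)\rfloor$.

\begin{itemize}
\item[Step 1:] \emph{Zones.} For $0\le k\le N$ let $a_k:=\lceil n/8\rceil+2wk$ and $z_k:=a_k+w$. The $k$th \emph{zone} is the open interval $(a_k,a_k+2w)$, which has center $z_k$ and is contained in $(0,R)$. Its \emph{record} consists of the $J^{10}$ sites $z_k+1,\dots,z_k+J^{10}$. Split the record into $J$ sets $I_{k,1},\dots,I_{k,J}$ of $J^9$ sites each.
\medskip

\item[Step 2:] \emph{Writing.} Consider a lamp edge at a position $x\in I_{k,j}$, going from $(\xi,\zeta)$ to $(\xi+\sigma,\zeta')$ with $\sigma=\pm1$. Give it the weight
\[
1+\eps\,g_j(y)\,\sigma\,(|\zeta'|-|\zeta|).
\]
This expression is the same for both orientations of the edge.
\medskip

\item[Step 3:] \emph{Reading.} The \emph{active} zone of $\eta$ is the rightmost zone whose record contains a lamp that is not blank, if there is one. Let $k$ be its index, and put $\Xi_j:=\sum_{v\in I_{k,j}}\xi_v\in\Z$. Call $\alpha\in\Z_n^D$ \emph{compatible} with $\eta$ if $g_j(\alpha)\,\Xi_j>0$ for every $j$ such that $g_j$ is constant on $B(\alpha)$. Let $\alpha(\eta)$ be the first compatible point in some fixed order, or $0$ if there is none. Define
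\[
\psi_\eta(y):=\sum_i|y_i-\alpha_i(\eta)| .
\]

\item[Step 4:] \emph{Pushing.} Suppose that zone $k$ is active in $\eta$ and that $0\le x<a_k$. Give the move edge from $(\eta,x,y,\iota)$ to $(\eta,x+1,y',\iota')$ the weight
\[
1-\eps\big(\psi_\eta(y')-\psi_\eta(y)\big).
\]

\item[Step 5:] Extend the weights to negative positions by the reflection $(\eta,x,y,\iota)\mapsto(\eta(-\,\cdot),-x,y,\iota)$. Give weight $1$ to all remaining edges.
\end{itemize}

All weights lie in $[1-\eps,1+\eps]$. Dividing them by $1-\eps$, which does not change the walk, gives an $o(1)$-perturbation $c^{(n)}$.

We record two consequences of the definitions. First, by Lemma \ref{lem:code},
\begin{equation}\label{eq:compat}
\text{if $y$ is compatible with $\eta$, then }\|y-\alpha(\eta)\|_\infty\le8\rho .
\end{equation}
Second, at every vertex, the two lamp edges which produce a given value of $\zeta'$ have total weight $2$.

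\subsection{Analysis of the construction}

The next lemma says that a visit to a fresh zone produces an accurate record with constant probability.

\begin{lemma}\label{lem:write}
Start the perturbed walk at position $z_k$, with all lamps in $(z_k,R]$ blank. Let $S$ be the exit time of the position from the $k$th zone. For large $n$, with probability at least $1/3$, the state $(\eta,x,y,\iota)$ at time $S$ satisfies: $x=a_k$, zone $k$ is active, and $\|y-\alpha(\eta)\|_\infty\le9\rho$.
\end{lemma}

\begin{proof}
Before time $S$ no zone to the right of the $k$th is active. So all move edges at the current vertex have weight $1$, and the total weight is $12$. Each step is thus a uniform move with probability $1/3$ and a lamp step with probability $1/6$. The increments of the $\zeta$-coordinates are uniform signs, independent of the trajectory of the position and of the times of the lamp steps. In particular $x_S=a_k$ with probability $1/2$. Also $\E S=3w^2$, so
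\[
\Pr[S>\rho]\le3/w .
\]
Let $y^0$ be the initial value of $y$. Up to time $\rho$, the point $y$ stays in $B(y^0)$ and no lamp of the record wraps around $\Z_q$. In the rest of the proof we lift the coordinates of these lamps to $\Z$, which changes nothing on the event $\{S\le\rho\}$.

\emph{The signal.} Fix a site $v$ of the record, and let $N_v$ be the number of lamp steps at $v$ before time $S$. The position misses $v$ with probability at most $J^{10}/w=J^{-2}$. After a move away from $v$, it leaves the zone before returning to $v$ with probability at most $2/w$. So, starting from $v$, it leaves the zone before the next lamp step at $v$ with probability at most $4/w$. Hence
\[
\Pr[N_v<J^{10}]\le J^{-2}+4J^{10}/w=5J^{-2}.
\]
Given $N_v$, the value of $\zeta_v$ at time $S$ is a sum of $N_v$ uniform signs. If $N_v\ge J^{10}$, it is smaller than $J^3$ in absolute value with probability at most $CJ^3/J^5$. Thus $\Pr[|\zeta_v|<J^3]\le CJ^{-2}$.

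Put $Z_j:=\sum_{v\in I_{k,j}}|\zeta_v|$. Applying Markov's inequality to the number of sites $v\in I_{k,j}$ with $|\zeta_v|<J^3$, we get that at time $S$,
\begin{equation}\label{eq:signal}
\Pr[Z_j<J^{12}/2]\le CJ^{-2}.
\end{equation}

\emph{The noise.} Let $\Xi_j:=\sum_{v\in I_{k,j}}\xi_v$, and suppose that $g_j$ equals a constant $g$ on $B(y^0)$. Consider a lamp step in $I_{k,j}$ before time $S\wedge\rho$. By Step 2, given the change of $\zeta$, the conditional mean of the change of $\xi$ is $\eps g$ times the change of $|\zeta|$. So
\[
W_j:=\Xi_j-\eps gZ_j,
\]
stopped at time $S\wedge\rho$, is a martingale started at $0$. It changes only at lamp steps in $I_{k,j}$, and then by at most $2$. The expected number of lamp steps at any one site before time $S$ is at most $w/2$. Hence, at time $S\wedge\rho$, we have $\E W_j^2\le2J^9w=2J^{21}$, and
\begin{equation}\label{eq:noise}
\Pr\big[|W_j|\ge\eps J^{12}/2\big]\le8\ell^2J^{-3}\le8J^{-2}.
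\end{equation}

Take a union bound over $j$ in \eqref{eq:signal} and \eqref{eq:noise}. With probability $1/2-o(1)$ we have $x_S=a_k$ and $S\le\rho$, all $Z_j$ are positive, and $g_j(y^0)\,\Xi_j>0$ whenever $g_j$ is constant on $B(y^0)$. On this event zone $k$ is active and $y^0$ is compatible with $\eta$. The claim now follows from \eqref{eq:compat}, as $y\in B(y^0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Start the perturbed walk at the identity, and fix $0\le k<N$. On the event $\{T_{z_k}<T_{-R}\}$, the state at time $T_{z_k}$ satisfies the assumption of Lemma \ref{lem:write}. So with probability at least $1/3$ the walk leaves the zone at $a_k$, with zone $k$ active and $\|y-\alpha\|_\infty\le9\rho$, where $\alpha=\alpha(\eta)$. With probability at least $1/8$ its next step is a move to $a_k-1$. After that step $\|y-\alpha\|_\infty\le10\rho$.

As long as the position then stays in $(0,a_k)$, zone $k$ remains active and $\alpha$ does not change. By Step 4, a move which changes $x$ by $\sigma$ and $\psi_\eta$ by $\Delta$ has weight $1-\eps\sigma\Delta$. In particular the total weight at the current vertex is again $12$. Put $h:=a_k-x$ and lift $y-\alpha$ to $\Z^D$. Then $(h,y-\alpha,\iota)$ evolves exactly as the chain in Lemma \ref{lem:push}, as long as $0<h<a_k$ and $\|y-\alpha\|_\infty<n/4$. Since $a_k\ge n/8$, that lemma shows that with probability at least $1/(2t_0)$ the position stays in $(0,a_k)$ for $\tau$ further steps.

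Hence Lemma \ref{lem:delay} applies with $p=1/(48t_0)$. By symmetry it also applies to an exit through $-R$. Using \eqref{eq:par}, we have $Np\ge n/\ell^C$ and $Np\tau/2\ge n^3/\ell^C$ for an absolute constant $C$. Thus
\[
\Pr\big[T_R\wedge T_{-R}\le n^3/\ell^C\big]=o(1).
\]
Until time $T_R\wedge T_{-R}$ all lamps outside $[-R,R]$ are blank, and the set of such states has stationary probability $o(1)$. Therefore $\mix(G_n,c^{(n)})\ge n^3/\ell^C$ for large $n$.

By \eqref{eq:unpert}, the ratio of the two mixing times is at least $n/\ell^{C'}$ for an absolute constant $C'$. Since $\log|V_n|=\Theta(n\log\ell)$ and $\log\log|V_n|=\Theta(\ell)$, the theorem follows.
\end{proof}

\section{Appendix}

\subsection{Proof of part (a) of Theorem \ref{thm:lamp}}\label{s:app1}

The position is itself a lazy walk on $\Z_n$, so $\rel(\cL_n)\ge cn^2$. As $\rel\le C\mix$, it remains to show that $\mix(\cL_n)\le Cn^2$.

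A step of the lazy walk can be generated by choosing, with probability $1/3$ each, to do nothing, to move, or to \emph{refresh} the current lamp by a fair bit. Given the trajectory of the position and the refresh times, the refreshed lamps are independent and uniform.

Lift the position to $\Z$ and divide time into epochs. An epoch ends when the position is at distance $2n$ from where the epoch began, so it has expected length $12n^2$. Fix a site $v\in\Z_n$. In each epoch the position visits a lift of $v$, and afterwards travels distance $n$ from it. At $v$, a refresh and a move are equally likely, and a move leads to distance $n$ before a return with probability $1/n$. So $v$ escapes being refreshed during a given epoch with conditional probability at most $1/n$.

Hence all lamps are refreshed within two epochs, with probability at least $1-1/n$. If $C$ is large, then at time $Cn^2$ two epochs have ended with probability at least $0.9$, and the law of the position is within $0.1$ of uniform. The total variation distance at that time is at most $0.2+1/n$. \qed

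\subsection{Proof of \eqref{eq:unpert}}\label{s:app2}

Simple random walk on an odd cycle of length $m$ is, after $s$ steps, within total variation distance $me^{-cs/m^2}$ of uniform. Let $t:=n^2q^2\ell^5$.

Each step of the lazy walk on $G_n$ does nothing, changes a lamp, changes $\iota$, or changes $y$. In the last two cases $x$ also changes, by an independent uniform sign. Condition on the types of the steps and on the trajectories of $x$ and $\iota$. The $2n$ lamp coordinates and the $D$ coordinates of $y$ are then independent simple random walks on odd cycles, run for known numbers of steps.

From any state, the expected time until the next change of a given lamp is $O(n^2)$. For a given coordinate of $y$ it is $O(D^2)$. So the expected time for a given lamp to change $q^2\ell^2$ times, or for a given coordinate of $y$ to change $n^2\ell^2$ times, is $O(n^2q^2\ell^2)$. Split $[0,t]$ into $\ell^2$ equal intervals and apply Markov's inequality in each of them. This shows that a given one of these counts is not reached by time $t$ with probability at most $2^{-\ell^2}$. Hence, with probability $1-o(1)$, the conditional law of $(\eta,y)$ at time $t$ is within $o(1)$ of uniform.

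Finally, given only the types of the steps, $x$ and $\iota$ are independent simple random walks on $\Z_n$ and $\Z_D$. With probability $1-o(1)$ each has made at least $t/12$ steps, so the pair is within $o(1)$ of uniform. Thus the law of $X_t$ is within $o(1)$ of the uniform distribution on the whole group. This proves \eqref{eq:unpert}, and it also shows that $G_n$ is connected. \qed

\subsection{The lower bound in Theorem \ref{thm:speed}}\label{s:app3}

In a Cayley graph of exponential growth, every finite non-empty set $A$ has at least $c|A|/\log(2|A|)$ boundary edges \cite{CSC}. Fix a bounded perturbation of $\cL_\infty$, and let the constants below depend on it. Let $\pi(v):=c_v$, and let $\Phi(u)$ be the infimum of $\Pr_{\pi|_A}[X_1\notin A]$ over the sets with $0<\pi(A)\le u$, where $\pi|_A$ is $\pi$ conditioned on $A$. Then $\Phi(u)\ge c/\log u$.

By \cite[Theorem 2]{MP}, a lazy walk with infinite stationary measure $\pi$ satisfies $\Pr_v[X_t=v']\le\lambda\pi(v')$ as soon as
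\[
t\ge1+\int_{4(\pi(v)\wedge\pi(v'))}^{4/\lambda}\frac{4\,du}{u\,\Phi(u)^2}.
\]
It follows that $\Pr_o[X_t=v]\le Ce^{-ct^{1/3}}$ for all $v$ and $t$. A ball of radius $r$ in $\cL_\infty$ has at most $3\cdot2^r$ vertices. So for small $c'>0$ the probabilities $\Pr_o[\dist(o,X_t)\le c't^{1/3}]$ are summable in $t$, and the Borel--Cantelli lemma concludes the proof. \qed

\end{document}
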